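\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\HK{{\mathscr H}_K}
\def\X{{\mathscr X}}
\def\LL{{\mathscr L}^2_{\rho_\X}}
\def\F{{\mathcal F}}
\def\Nef{{\mathcal N}}
\def\PPi{\bar\Pi}
\def\ot{\bar t}
\def\oj{\bar\jmath}
\def\g{\gamma}
\def\la{\lambda}
\def\al{\alpha}
\def\de{\delta}
\def\tet{\theta}
\def\eps{\varepsilon}
\def\<{\langle}
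\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Online Learning along Regularization Paths]{Online Learning along Regularization Paths: Minimax Confidence Bounds and Exact Almost-sure Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regularized online algorithm of Tarr\`es and Yao in a reproducing kernel Hilbert space (RKHS), for bounded kernels and outputs. Let $r$ be the regularity of the regression function and $\beta$ the capacity exponent. Whenever $2r+\beta>1$, the tail average of the iterates, extrapolated if $r>1$, has excess risk $O(t^{-2r/(2r+\beta)}+t^{-1}\log(2/\de))$ with probability $1-\de$, for $\de$ down to a stretched exponential in $t$. The minimax rate is thus attained almost surely, with no logarithmic factor, no saturation and no knowledge of the horizon. The last iterate satisfies an analogous bound in the RKHS norm.

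We also determine the almost-sure behaviour of the last iterate in mean square distance, under the original tuning. For $1/4\le r\le1$ it obeys a law of the iterated logarithm with an explicit constant. For $r<1/4$ the worst-case rate is polynomially slower, and for $r<1/6$ the algorithm can diverge almost surely, even without noise.
\end{abstract}

\maketitle

\section{Introduction}

Let $(x_t,y_t)_{t\in\N}$ be independent examples with a common law $\rho$ on $\X\times\R$. Least squares learning asks for an approximation of the \emph{regression function} $f_\rho(x)=\E[y\,|\,x]$. The error is measured in the norm $\|\cdot\|_\rho$ of $\LL$, whose square is the excess risk, or in the stronger norm $\|\cdot\|_K$ of a reproducing kernel Hilbert space $\HK$.

The attainable accuracy depends on the regularity $r>0$ of $f_\rho$ and on a capacity exponent $\beta\in(0,1]$, where $\beta=1$ means that nothing is assumed. With $t$ examples, the minimax rates for the squared errors are
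\[
t^{-\frac{2r}{2r+\beta}}\ \text{ in }\LL,\qquad t^{-\frac{2r-1}{2r+\beta}}\ \text{ in }\HK .
\]
For \emph{batch} methods, which see the whole sample at once, these rates are well understood, also with high probability \cite{CDV,SHS,BM}.

An \emph{online} method uses each example once and does not know when it will be stopped. Building on \cite{SY}, Tarr\`es and Yao \cite{TY} studied the recursion
\begin{equation}\label{eq:ft}
f_t=f_{t-1}-\g_t\big[(f_{t-1}(x_t)-y_t)K_{x_t}+\la_tf_{t-1}\big],\qquad f_0=0,
\end{equation}
which tracks the \emph{regularization path} $f_\la=\arg\min_{f\in\HK}\{\|f-f_\rho\|_\rho^2+\la\|f\|_K^2\}$ as $\la_t\to0$. For $\g_t\asymp t^{-2r/(2r+1)}$ and $\g_t\la_t\sim1/t$, their bounds at confidence $1-\de$ are
\begin{align}
\|f_t-f_\rho\|_K&=O\Big(t^{-\frac{2r-1}{4r+2}}\log\tfrac2\de\Big),&&\tfrac12<r\le\tfrac32,\label{eq:TYB}\\
\|f_t-f_\rho\|_\rho&=O\Big(t^{-\frac{r}{2r+1}}\log\tfrac2\de+t^{-\frac{4r-1}{4r+2}}\sqrt{\log t}\,\log^2\tfrac2\de\Big),&&\tfrac12\le r\le1.\label{eq:TYC}
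\end{align}
These bounds ignore the capacity, require $f_\rho\in\HK$, and stop improving for large $r$. They also leave the almost-sure rate undetermined.

Our purpose is to remove these limitations where this is possible, and to show where it is not. We prove that the iterates reach both minimax rates almost surely, after tail averaging in the case of $\LL$ and after a linear extrapolation when $r$ is large. The confidence level enters only through an additive term. For the last iterate in $\LL$ we find the exact almost-sure rate for all $0<r\le1$. The natural guess that \eqref{eq:TYC} extends to all small $r$ is false: the exponent $r/(2r+1)$ persists precisely when $r\ge1/4$.

Most other work on online kernel regression bounds the \emph{expected} error. The unregularized last iterate is treated in \cite{YP,GS}. Dieuleveut and Bach \cite{DB} obtain the minimax rate in $\LL$ by averaging, in the range $(1-\beta)/2<r\le1-\beta/2$ when the horizon is unknown. When the horizon is known, larger $r$ is reached by tail averaging \cite{MNR} (see also \cite{Kah}), and a suitable schedule makes the last iterate optimal \cite{Li}. High-probability bounds for unregularized algorithms with general losses appear in \cite{LSG}. Closest to us, Yang and Shi \cite{YS} study an operator-valued version of \eqref{eq:ft} with $f_\rho\in\HK$. Under a fourth moment condition they obtain the minimax exponent in $\HK$ in expectation for $r\le3/2$, and they also prove high-probability bounds for the last iterate. We know of no earlier almost-sure bound at the capacity-dependent minimax rate in $\LL$ for such a recursion under boundedness alone.

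The analysis separates the effect of the output noise from that of the random inputs, as is customary in expectation \cite{DB}. Both parts are first controlled by inequalities that hold for \emph{every} input sequence. These are weighted forms of the deterministic inequalities for the Widrow--Hoff rule \cite{CLW,HSK}. Applied backwards in time, they show that the noise part is sub-Gaussian with covariance of order $\g_tI$. It is therefore small at each fixed point, even when its RKHS norm is large. With this information the martingale decomposition used in \cite{TY} gives sharp bounds.

Section \ref{sec:main} states the results. Section \ref{sec:dec} contains the decompositions and pathwise inequalities, and Section \ref{sec:bias} treats the bias. Upper bounds in $\HK$ and $\LL$ are proved in Sections \ref{sec:hk} and \ref{sec:l2}, lower bounds in Section \ref{sec:low}, and almost-sure rates in Section \ref{sec:as}. The concentration inequalities are gathered in Appendix A.

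\section{Main Results}\label{sec:main}

\subsection{Notations and Assumptions}
Let $\X\subseteq\R^d$ be the support of the marginal $\rho_\X$. Let $K$ be a continuous positive semi-definite kernel on $\X$, with RKHS $\HK$, and put $K_x=K(x,\cdot)$. The following condition is always in force.

\medskip\noindent{\bf Finiteness Condition.} $\kappa^2:=\sup_xK(x,x)<\infty$, and $|y|\le M$ almost surely.\medskip

We write $L$ for the operator $Lf=\int f(x)K_x\,d\rho_\X(x)$, on $\LL$ or on $\HK$. Let $\mu_1\ge\mu_2\ge\dots$ be its positive eigenvalues, with eigenfunctions $\phi_i$ orthonormal in $\LL$. Then the $\psi_i=\sqrt{\mu_i}\phi_i$ form an orthonormal basis of $\HK$, we have $\sum_i\mu_i\le\kappa^2$, and $\|f\|_\rho=\|L^{1/2}f\|_K$ for $f\in\HK$. We assume that $f_\rho$ lies in the closure of $\HK$ in $\LL$, which is necessary for convergence. Rates are stated under the usual two conditions.

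\medskip\noindent{\bf Regularity $r$.} $f_\rho=L^rg_\rho$ with $\|g_\rho\|_\rho\le R$.

\noindent{\bf Capacity $\beta$.} $\Nef(\la):=\sum_i\mu_i/(\mu_i+\la)\le Q\la^{-\beta}$ for all $\la>0$.\medskip

Regularity $0$ and capacity $1$ always hold.

\subsection{Stochastic Gradient Algorithms}
As in \cite{TY}, we run \eqref{eq:ft} with
\begin{equation}\label{eq:choice}
\ot=t+t_0,\qquad \g_t=a\,\ot^{-\tet},\qquad\la_t=a^{-1}\ot^{\,\tet-1},
\end{equation}
where $\tet\in(0,1)$, $a>0$ and $t_0^\tet\ge a\kappa^2+1$.

Let $f_t^{[i]}$ be the iterates computed from the same examples with $a/i$ in place of $a$. For an integer $m\ge1$, define the \emph{extrapolated iterate} and its \emph{tail average} by
\[
F_t=\sum_{i=1}^m(-1)^{i-1}\binom mi f_t^{[i]},\qquad \bar F_t=\frac1{\lceil t/2\rceil}\sum_{t/2<k\le t}F_k .
\]
For $m=1$ these are $f_t$ and its tail average $\bar f_t$. Larger $m$ serves only to overcome saturation, and multiplies the cost by $m$. The device is Richardson extrapolation, which is applied to batch ridge regression in \cite{Bach}.

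\subsection{Main Theorems}
In the statements below, $C$ depends only on $r,\beta,R,Q,M,\kappa,a,t_0$ and $m$. We begin with convergence in the absence of regularity.

\begin{thma}[Criterion for Almost-sure Convergence]
If $\tet\ge1/3$, then $\|f_t-f_\rho\|_\rho\to0$ almost surely for every pair $(K,\rho)$. If $\tet<1/3$, there is a pair $(K,\rho)$ for which $\limsup_t\|f_t-f_\rho\|_\rho=\infty$ almost surely.
\end{thma}

The next two theorems give the minimax rates.

\begin{thmb}[Upper Bounds for $\HK$-convergence]
Assume regularity $r>1/2$ and capacity $\beta\in(0,1]$. Let $\tet=1-1/(2r+\beta)$ and $m\ge r-1/2$. For all $t\in\N$ and $\de\in(0,1)$, with probability at least $1-\de$,
\[
\|F_t-f_\rho\|_K^2\le C\Big(\ot^{-\frac{2r-1}{2r+\beta}}+\ot^{-\frac{2r-1+\beta}{2r+\beta}}\log\frac2\de\Big).
\]
In particular $\|F_t-f_\rho\|_K^2=O(t^{-(2r-1)/(2r+\beta)})$ almost surely.
\end{thmb}

\begin{thmc}[Upper Bounds for $\LL$-convergence]
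Assume regularity $r>0$ and capacity $\beta\in(0,1]$, with $2r+\beta>1$. Let $\tet=1-1/(2r+\beta)$ and $m\ge r$. For all $t\in\N$ and $\de\in(0,1)$ with $\log(2/\de)\le\ot^{\,\tet}$, with probability at least $1-\de$,
\[
\|\bar F_t-f_\rho\|_\rho^2\le C\Big(\ot^{-\frac{2r}{2r+\beta}}+\frac1{\ot}\log\frac2\de\Big).
\]
In particular $\|\bar F_t-f_\rho\|_\rho^2=O(t^{-2r/(2r+\beta)})$ almost surely.
\end{thmc}

\begin{rem}
For $\beta=m=1$, Theorem B concerns exactly the algorithm of \eqref{eq:TYB}, and it moves the dependence on $\de$ to a term of lower order. For $\beta=1$, Theorem C covers every $r>0$.
\end{rem}

\begin{rem}
The term $t^{-1}\log(2/\de)$ is unavoidable even in the estimation of a single mean. The restriction on $\de$ in Theorem C cannot be dropped: by Proposition \ref{prop:range}, its order is sharp for $m=1$ and $1/2\le r\le1$. We do not treat $2r+\beta\le1$. There the choice $\la_t\asymp t^{-1/(2r+\beta)}$ would require step sizes that do not tend to zero; see \cite{PRB} for methods with several passes.
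\end{rem}

We now return to the last iterate in $\LL$, with the tuning of \cite{TY}.

\begin{thmd}[Upper Bounds for the Last Iterate]
Assume regularity $r>0$. Let $\tet=2r/(2r+1)$, $t\in\N$ and $\de\in(0,1)$.

\noindent(A) If $r\ge1/2$ and $m\ge r$, then with probability at least $1-\de$,
\[
\|F_t-f_\rho\|_\rho\le C\,\ot^{-\frac r{2r+1}}\sqrt{\log(2/\de)}.
\]
(B) If $r<1/2$ and $\log(2/\de)\le\ot^{\,\tet/2}$, then with probability at least $1-\de$,
\[
\|f_t-f_\rho\|_\rho\le C\,\ot^{-\frac r{2r+1}}\sqrt{\log(2/\de)}+C\,\ot^{-\frac{6r-1}{4r+2}}\Big(1+\frac{\log(2/\de)}{\log\ot}\Big).
\]
\end{thmd}

Both terms in (B) are needed. Put $\eps=y-f_\rho(x)$, and let $S$ be the positive trace-class operator on $\LL$ whose matrix in the system $(\phi_i)$ is
\[
S_{ik}=\frac{\mu_i\mu_k}{\mu_i+\mu_k}\,\E\big[\eps^2\phi_i(x)\phi_k(x)\big].
\]

\begin{thme}[Exact Almost-sure Rates]
Assume regularity $r\in(0,1]$, and let $\tet=2r/(2r+1)$.

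\noindent(A) If $r\ge1/4$, then almost surely
\[
\limsup_{t\to\infty}\frac{t^{\frac{2r}{2r+1}}}{\log t}\,\|f_t-f_\rho\|_\rho^2=\frac{2a\|S\|}{2r+1}.
\]
(B) If $r<1/4$, then $\|f_t-f_\rho\|_\rho=o\big(t^{-\frac{6r-1}{4r+2}}\big)$ almost surely. Conversely, for every positive sequence $\eta_t\to0$ there is a pair $(K,\rho)$ of regularity $r$, with $\eps=0$, such that almost surely
\[
\limsup_{t\to\infty}\ \eta_t^{-1}\,t^{\frac{6r-1}{4r+2}}\,\|f_t-f_\rho\|_\rho=\infty .
\]
\end{thme}

\begin{rem}
If $\E[\eps^2|x]=\sigma^2$ is constant, the limit in (A) is $a\sigma^2\mu_1/(2r+1)$. By the Borel--Cantelli lemma, the power $1/2$ of the logarithm in Theorem D is therefore optimal. For finite-dimensional stochastic approximation, laws of this type are classical \cite{GK,Pel}.
\end{rem}

\begin{rem}
The tuned algorithm converges almost surely for all pairs of regularity $r$ if and only if $r\ge1/6$. The thresholds $1/4$ and $1/6$ are invisible in expectation (Remark \ref{rem:mean}). They are caused by rare inputs at which $f_{t-1}$ is large, although $f_\rho$ is bounded. Rare shocks also separate expected from almost-sure rates in the work of Ou, Paudice and Wang \cite{OPW} on convex optimization with heavy-tailed oracles. Here all data are bounded, and the algorithm creates the shocks itself.
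\end{rem}

\section{Structural Decompositions and Pathwise Inequalities}\label{sec:dec}

Replacing $(K,a)$ by $(K/\kappa^2,a\kappa^2)$ changes neither the iterates nor $a\|S\|$, so from now on $\kappa=1$. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $\tet,a,t_0,m$. A statement holds \emph{with confidence $\ell$}, where $\ell\ge1$, if it fails with probability $\lesssim e^{-\ell}$. The main theorems follow by taking $\ell=\log(2/\de)$ plus a constant.

Let $\E_t$ be the conditional expectation given $\F_t=\sigma((x_j,y_j):j\le t)$. A bar over a time index always adds $t_0$. Put
\[
\al_t=\frac{\g_t\,\ot}{\ot-1},\qquad c_{j,t}=\frac1{\la_j\ot}=\frac{\g_j\oj}{\ot}\quad(j\le t).
\]
From \eqref{eq:choice} we get $\g_t\la_t=1/\ot$ and
\begin{equation}\label{eq:elem}
\g_t\le\al_t\le\min(1,2\g_t),\qquad c_{j,t}\le\min(\g_t,\al_j),\qquad\sum_{j\le t}\al_j\lesssim\frac1{\la_t}.
\end{equation}
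Also $\g_s\lesssim\g_t$ and $\la_s\lesssim\la_t$ when $s\ge\lfloor t/4\rfloor$. With $L_j=\<\cdot,K_{x_j}\>_KK_{x_j}$, define the contractions
\[
\Pi_j^t=(I-\al_tL_t)\cdots(I-\al_jL_j),\qquad\PPi_j^t=(I-\al_tL)\cdots(I-\al_jL),
\]
where empty products equal $I$. Since $(n+1)z(1-z)^n\le1$ on $[0,1]$,
\begin{equation}\label{eq:smooth}
\|L^{1/2}\PPi_{j+1}^t\|^2\le\frac1{\g_t(t-j+1)}.
\end{equation}

\subsection{Two Decompositions}
As $(\ot-1)\al_t=1/\la_t$, recursion \eqref{eq:ft} is equivalent to
\begin{equation}\label{eq:rec}
\ot f_t=(I-\al_tL_t)(\ot-1)f_{t-1}+\la_t^{-1}y_tK_{x_t}.
\end{equation}
Let $u_t$ and $h_t$ solve \eqref{eq:rec}, starting from $0$, with $y_t$ replaced by $f_\rho(x_t)$ and by $\eps_t=y_t-f_\rho(x_t)$ respectively. Then $f_t=u_t+h_t$ and
\begin{equation}\label{eq:ht}
h_t=\sum_{j=1}^tc_{j,t}\,\eps_j\,\Pi_{j+1}^tK_{x_j}.
\end{equation}
In particular $\E h_t=0$, so that
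\[
f_t-f_\rho=(\E f_t-f_\rho)+h_t+(u_t-\E u_t).
\]
We call these three terms the \emph{bias}, the \emph{noise error} and the \emph{design error}.

For a bounded $\F_j$-measurable real variable $\xi$, let $\chi_j(\xi)=\xi K_{x_j}-\E_{j-1}[\xi K_{x_j}]$. Note that $\E_{j-1}\|\chi_j(\xi)\|_K^2\le\E_{j-1}\xi^2$. Put $d_j=f_\rho(x_j)-u_{j-1}(x_j)$.

\begin{lem}[Martingale Decomposition]\label{lem:mart}
Let $(w_j,\xi_j)$ be $(u_j,d_j)$, or $(h_j,\eps_j-h_{j-1}(x_j))$, or the sum of these two pairs. For $0\le s\le t$,
\[
w_t-\E w_t=\frac{\bar s}{\ot}\,\PPi_{s+1}^t(w_s-\E w_s)+\sum_{j=s+1}^tc_{j,t}\,\PPi_{j+1}^t\chi_j(\xi_j).
\]
\end{lem}
\begin{proof}
We have $\ot w_t=(\ot-1)w_{t-1}+\la_t^{-1}\xi_tK_{x_t}$, and $\E_{t-1}[\xi_tK_{x_t}]+Lw_{t-1}$ is deterministic. Hence
\[
\ot(w_t-\E w_t)=(I-\al_tL)(\ot-1)(w_{t-1}-\E w_{t-1})+\la_t^{-1}\chi_t(\xi_t),
\]
and we iterate.
\end{proof}

\subsection{Two Pathwise Inequalities}
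In view of \eqref{eq:ht}, define a positive operator $\Gamma_t$ on $\HK$, depending only on the inputs, by
\[
\<\Gamma_tw,w\>_K=\sum_{j=1}^tc_{j,t}^2\,\<\Pi_{j+1}^tK_{x_j},w\>_K^2 .
\]

\begin{lem}\label{lem:cov}
For every input sequence and every $w\in\HK$,
\[
\<\Gamma_tw,w\>_K\le\g_t\min\Big(\|w\|_K^2,\ 4\sum_{j\le t}\al_jw(x_j)^2\Big).
\]
\end{lem}
\begin{proof}
Let $w_j=(\Pi_{j+1}^t)^*w$, so that $w_t=w$ and $w_{j-1}=w_j-\al_jw_j(x_j)K_{x_j}$. By \eqref{eq:elem}, $\<\Gamma_tw,w\>_K\le\g_t\sum_j\al_jw_j(x_j)^2$. Since $\al_jK(x_j,x_j)\le1$, every $g\in\HK$ satisfies
\[
\|w_{j-1}-g\|_K^2\le\|w_j-g\|_K^2-\al_jw_j(x_j)^2+2\al_jw_j(x_j)g(x_j).
\]
Summing over $j$ gives
\[
\sum_j\al_jw_j(x_j)^2\le\|w-g\|_K^2+2\sum_j\al_jw_j(x_j)g(x_j).
\]
Take $g=0$ for the first bound. For the second, take $g=w$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{lem:energy}
Let $g\in\HK$ and $\zeta_j=f_\rho(x_j)-g(x_j)$. For every input sequence and every $s\ge0$,
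\[
\|u_s-g\|_K^2+\frac12\sum_{j\le s}c_{j,s}d_j^2\le\|g\|_K^2+2\g_s\sum_{j\le s}\zeta_j^2 .
\]
\end{lem}
\begin{proof}
Put $v=u_{j-1}-g+\al_jd_jK_{x_j}$. As $(u_{j-1}-g)(x_j)=\zeta_j-d_j$,
\[
\|v\|_K^2\le\|u_{j-1}-g\|_K^2-\al_jd_j^2+2\al_jd_j\zeta_j\le\|u_{j-1}-g\|_K^2+\al_j\big(2\zeta_j^2-\tfrac12d_j^2\big).
\]
Now $u_j-g=(1-1/\oj)v-g/\oj$, so by convexity
\[
\oj\,\|u_j-g\|_K^2\le(\oj-1)\|u_{j-1}-g\|_K^2+\la_j^{-1}\big(2\zeta_j^2-\tfrac12d_j^2\big)+\|g\|_K^2 .
\]
Sum over $j\le s$, divide by $\bar s$, and use $u_0=0$ and $c_{j,s}\le\g_s$.
\end{proof}

\section{Estimates of Bias along the Regularization Path}\label{sec:bias}

We measure the size of the path by the nondecreasing sequence $B_t$ defined by
\[
B_t^2=M^2+\|f_{\la_t}\|_K^2+\frac{\|f_{\la_t}-f_\rho\|_\rho^2}{\la_t}=M^2+\sum_i\frac{\<f_\rho,\phi_i\>_\rho^2}{\mu_i+\la_t}.
\]
Under regularity $r$,
\begin{equation}\label{eq:B}
B_t^2\le M^2+R^2\la_t^{\min(2r-1,0)},\qquad\text{and}\qquad B_t^2=o(\la_t^{2r-1})\ \text{ if }0\le r<\tfrac12 .
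\end{equation}
For $r<1/2$ this follows from $\la^{1-2r}\mu^{2r}\le\mu+\la$ and dominated convergence. In particular $\la_tB_t^2\lesssim M^2$ and $\la_tB_t^2\to0$ always hold. We also put
\[
b_t=\max_{\lfloor t/2\rfloor\le j\le t}\|\E f_j-f_\rho\|_\rho .
\]

\begin{thm}[Bias]\label{thm:bias}
We always have $b_t\to0$. Under regularity $r$:

\noindent(A) $\|\E F_t-f_\rho\|_\rho\lesssim R\la_t^r$ if $r\le m$;

\noindent(B) $\|\E F_t-f_\rho\|_K\lesssim R\la_t^{r-1/2}$ if $1/2\le r\le m+1/2$.
\end{thm}
\begin{proof}
Taking expectations in \eqref{eq:rec} gives $\ot(f_\rho-\E f_t)=\omega_t(L)f_\rho$, where
\[
\omega_0(\mu)=t_0,\qquad\omega_j(\mu)=(1-\al_j\mu)\,\omega_{j-1}(\mu)+1 .
\]
For $f_t^{[i]}$ the same formula holds with $\omega_t(\mu/i)$. The weights $\pi_i=(-1)^{i-1}\binom mi$ satisfy $\sum_i\pi_i=1$ and $\sum_i\pi_ii^k=0$ for $1\le k<m$. All the assertions follow from the spectral theorem, with dominated convergence for $b_t\to0$, once we show that
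\begin{equation}\label{eq:filter}
\Big|\sum_{i=1}^m\pi_i\,\omega_t(\mu/i)\Big|\lesssim\ot\,\min(1,\la_t/\mu)^m\qquad(0<\mu\le1).
\end{equation}
Since $0\le\omega_t\le\ot$, only the bound by $\ot(\la_t/\mu)^m$ needs proof.

Define $p_1(j)=1/\al_{j+1}$ and $p_{k+1}(j)=(p_k(j)-p_k(j+1))/\al_{j+1}$. Say that a smooth function of $z=\oj\ge1$ has order $\nu$ if its $n$-th derivative is $O(z^{\nu-n})$ for every $n\ge0$. Orders add under multiplication, and taking a difference lowers the order by one. The function $p_1=z(z+1)^{\tet-1}/a$ has order $\tet$. Hence $p_k$ has order $1-k(1-\tet)$, and
\[
|p_k(j)|\lesssim\oj\,\la_j^k\qquad(k\le m).
\]
Let $D_j(\mu)=\omega_j(\mu)-\sum_{k=1}^{m-1}p_k(j)\mu^{-k}$. When this is substituted in the recursion for $\omega_j$, the sum over $k$ telescopes and leaves
\[
D_j=(1-\al_j\mu)D_{j-1}+\al_j\mu\cdot p_m(j-1)\mu^{-m}.
\]
This is a convex combination. Iterating it from $s=\lfloor t/2\rfloor$, we get, for some constant $c>0$,
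\[
|D_t|\le e^{-\g_t\mu t/2}|D_s|+\mu^{-m}\max_{s\le j<t}|p_m(j)|
\lesssim\ot\,e^{-c\mu/\la_t}\sum_{k=0}^{m-1}\Big(\frac{\la_t}\mu\Big)^k+\ot\Big(\frac{\la_t}\mu\Big)^m\lesssim\ot\Big(\frac{\la_t}\mu\Big)^m .
\]
Finally $\sum_i\pi_i\omega_t(\mu/i)=\sum_i\pi_iD_t(\mu/i)$, which proves \eqref{eq:filter}.
\end{proof}

Replacing $a$ by $a/i$ does not increase $\g_t$, $\Nef(\la_t)$ or $B_t$. The bounds on $f_t-\E f_t$ and $\bar f_t-\E\bar f_t$ obtained below in terms of these quantities therefore extend to $F_t$ and $\bar F_t$ by the triangle inequality.

\section{Upper Bounds for Convergence in $\HK$}\label{sec:hk}

\subsection{Noise Error}

\begin{thm}[Noise Error]\label{thm:noise}
(A) For all $x\in\X$ and $z>0$, $\Prob(|h_t(x)|>zM)\le2e^{-z^2/(2\g_t)}$.

\noindent(B) With confidence $\ell$,
\[
\|h_t\|_\rho^2\lesssim M^2\g_t\ell\qquad\text{and}\qquad\|h_t\|_K^2\lesssim M^2\g_t\big(\Nef(\la_t)+\ell\big).
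\]
\end{thm}
\begin{proof}
Given the inputs, the $\eps_j$ are independent and centred, and each lies in an interval of length $2M$. By \eqref{eq:ht} and Hoeffding's lemma,
\[
\E\big[\exp\<h_t,w\>_K\,\big|\,x_1,\dots,x_t\big]\le\exp\big(M^2\<\Gamma_tw,w\>_K/2\big).
\]
Lemma \ref{lem:cov} gives $\|\Gamma_t\|\le\g_t$, and (A) follows. It also gives $\tr(L^{1/2}\Gamma_tL^{1/2})\le\g_t$, so Lemma \ref{lem:subg}, applied conditionally to $L^{1/2}h_t$, yields the first bound in (B).

For the second bound, by the same lemma it suffices to show that $\tr\Gamma_t\lesssim\g_t(\Nef(\la_t)+\ell)$ with confidence $\ell$. Apply the first estimate of Lemma \ref{lem:cov} to those $\psi_i$ with $\mu_i\ge\la_t$, and the second estimate to the others:
\[
\tr\Gamma_t\le\g_t\,\#\{i:\mu_i\ge\la_t\}+4\g_t\sum_{j\le t}X_j,\qquad X_j=\al_j\sum_{\mu_i<\la_t}\psi_i(x_j)^2 .
\]
The $X_j$ are independent and lie in $[0,1]$, and $\sum_j\E X_j\lesssim\la_t^{-1}\sum_{\mu_i<\la_t}\mu_i$ by \eqref{eq:elem}. We conclude with Lemma \ref{lem:pos} and the inequality $\sum_i\min(1,\mu_i/\la)\le2\Nef(\la)$.
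\end{proof}

Since $x_j$ is independent of $h_{j-1}$, the tail bound (A), with $t=j-1$, also applies to $h_{j-1}(x_j)$.

\subsection{Design Error}

\begin{thm}[Design Error]\label{thm:design}
Fix $t\in\N$. Each of the following holds with confidence $\ell$.

\noindent(A) $\|u_s\|_K^2\lesssim B_t^2(1+\g_s\ell)$ for all $s\le t$, and $\sum_{j\le t}c_{j,t}d_j^2\lesssim B_t^2(1+\g_t\ell)$.

\noindent(B) For given $s\le t$ with $\g_s\ell\lesssim1$ and given deterministic contractions $G_j$ of $\HK$,
\[
\Big\|\sum_{j=s+1}^tc_{j,t}G_j\chi_j(d_j)\Big\|_K\lesssim B_t\sqrt{\g_t\ell}.
\]
(C) $\|u_t-\E u_t\|_K\lesssim B_t\sqrt{\g_t\ell}$.
\end{thm}
\begin{proof}
(A) Take $g=f_{\la_t}$ in Lemma \ref{lem:energy}. Then $\|g\|_K\le B_t$, $|\zeta_j|\le2B_t$ and $\E\zeta_j^2\le\la_tB_t^2$. By Lemma \ref{lem:pos}, with confidence $\ell$,
\[
\sum_{j\le s}\zeta_j^2\le2s\la_tB_t^2+4B_t^2\ell\qquad\text{for all }s .
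\]
Since $s\g_s\la_t\le1$ for $s\le t$, this proves (A). Taking expectations in Lemma \ref{lem:energy} shows in the same way that $\|\E u_s\|_K\lesssim B_t$ for $s\le t$.

(B) By (A), there is a constant $C_1$ such that, with confidence $\ell$, all the events $\{\|u_{j-1}\|_K\le C_1B_t\}$, $s<j\le t$, occur. Let $d_j'$ be $d_j$ times the indicator of the $j$-th event. This indicator is $\F_{j-1}$-measurable, so it suffices to bound the sum with $d_j'$ in place of $d_j$. Its increments have norm $\lesssim\g_tB_t$. By Lemma \ref{lem:pos} and (A), with confidence $\ell$ its predictable variation is at most
\[
\g_t\sum_jc_{j,t}\E_{j-1}d_j'^2\lesssim\g_t\Big(\sum_jc_{j,t}d_j^2+\g_tB_t^2\ell\Big)\lesssim\g_tB_t^2 .
\]
Lemma \ref{lem:bennett} with $\Lambda=e$ bounds the sum by a constant times $B_t(\g_t\ell+\sqrt{\g_t\ell})$, and $\g_t\ell\lesssim1$.

(C) If $\g_t\ell>1$, use (A) and $\|\E u_t\|_K\lesssim B_t$. Otherwise let $s\ge0$ be the first time with $\g_s\ell\le1$, and apply Lemma \ref{lem:mart} from time $s$. The martingale is bounded by (B). The initial term vanishes if $s=0$. If $s\ge1$, then $\g_s\ell\ge1/2$, and by (A) the initial term has norm
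\[
\lesssim B_t\,\bar s/\ot\le B_t\sqrt{\g_t/\g_s}\le B_t\sqrt{2\g_t\ell}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem B}
Theorems \ref{thm:noise} and \ref{thm:design} show that, for every $\tet$ and every $\rho$, with confidence $\ell$,
\begin{equation}\label{eq:fluctK}
\|f_t-\E f_t\|_K^2\lesssim\g_t\big(M^2\Nef(\la_t)+B_t^2\ell\big).
\end{equation}
In Theorem B, $B_t$ is bounded and $\la_t=a^{-1}\ot^{-1/(2r+\beta)}$. Both $\g_t\la_t^{-\beta}$ and the squared bias bound $\la_t^{2r-1}$ of Theorem \ref{thm:bias} are of order $\ot^{-(2r-1)/(2r+\beta)}$. This proves the inequality. The almost-sure statement follows from the Borel--Cantelli lemma with $\de=t^{-2}$. \qed

\section{Upper Bounds for Convergence in $\LL$}\label{sec:l2}

\subsection{Sample Error of the Tail Average}

\begin{thm}\label{thm:avg}
If $\g_t\ell\lesssim1$, then with confidence $\ell$,
\[
\|\bar f_t-\E\bar f_t\|_\rho^2\lesssim\frac{M^2\Nef(\la_t)+B_t^2\ell}{\ot}.
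\]
\end{thm}
\begin{proof}
Let $s=\lfloor t/4\rfloor$ and $n=\lceil t/2\rceil$. Averaging Lemma \ref{lem:mart} gives
\[
\bar f_t-\E\bar f_t=\frac1n\sum_{t/2<k\le t}\frac{\bar s}{\bar k}\,\PPi_{s+1}^k(f_s-\E f_s)+\sum_{j=s+1}^tc_{j,t}H_j\,\chi_j\big(d_j+\eps_j-h_{j-1}(x_j)\big),
\]
where $H_j=n^{-1}\sum_k(\ot/\bar k)\PPi_{j+1}^k$, the sum being over $t/2<k\le t$ with $k\ge j$.

In the first sum $k-s\ge t/4$, so $\|L^{1/2}\PPi_{s+1}^k\|^2\lesssim\la_t$ by \eqref{eq:smooth}. Together with \eqref{eq:fluctK} at time $s$, this gives the required bound for that sum.

The operator $H_j$ is a function of $L$. Summing a geometric series shows that
\begin{equation}\label{eq:H}
0\le H_j(\mu)\lesssim\min(1,\la_t/\mu),\qquad\text{hence}\qquad\|L^{1/2}H_j\|\lesssim\sqrt{\la_t}.
\end{equation}
By Theorem \ref{thm:design}(B), the contribution of the $d_j$ has $\rho$-norm $\lesssim B_t\sqrt{\la_t\g_t\ell}=B_t\sqrt{\ell/\ot}$.

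Since $\g_s(\ell+\log\ot)\lesssim1$, there is a constant $\tau$ with $\tau^2\ge4\g_s(\ell+\log\ot)$. Write
\[
\eps_j-h_{j-1}(x_j)=\xi_j+\xi_j',\qquad\xi_j'=-h_{j-1}(x_j)\1_{\{|h_{j-1}(x_j)|>\tau M\}} .
\]
Theorem \ref{thm:noise}(A) and the Cauchy--Schwarz inequality give $\E\xi_j'^2\lesssim M^2e^{-\tau^2/(4\g_s)}\le M^2e^{-\ell}/\ot$. By orthogonality and $t\g_t^2\la_t\le1$, the contribution of the $\xi_j'$ has mean squared $\rho$-norm $\lesssim M^2e^{-\ell}/\ot$. By Markov's inequality its squared norm is at most $M^2/\ot$ with confidence $\ell$.

It remains to bound the $K$-norm of the sum of the $X_j=c_{j,t}L^{1/2}H_j\chi_j(\xi_j)$. As $|\xi_j|\le(2+\tau)M$, we have $\|X_j\|_K\lesssim M\g_t\sqrt{\la_t}$ and
\[
\E_{j-1}[X_j\otimes X_j]\preceq V_j:=(2+\tau)^2M^2\g_t^2L^2H_j^2 .
\]
By \eqref{eq:H}, the eigenvalues of $V=\sum_jV_j$ are $\lesssim M^2\ot^{-1}\min(1,\mu_i/\la_t)^2$. Thus $\|V\|\lesssim M^2/\ot$ and $\tr V\lesssim M^2\Nef(\la_t)/\ot$. Lemma \ref{lem:weak} now gives
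\[
\Big\|\sum_jX_j\Big\|_K^2\lesssim\frac{M^2}{\ot}\big(\Nef(\la_t)+\ell+\g_t\ell^2\big),
\]
and $\g_t\ell^2\lesssim\ell$.
\end{proof}

\subsection{Proof of Theorem C}
By Theorem \ref{thm:bias}, the squared bias of $\bar F_t$ is $\lesssim R^2\la_t^{2r}$. Both $\la_t^{2r}$ and $\la_t^{-\beta}/\ot$ are of order $\ot^{-2r/(2r+\beta)}$. In Theorem \ref{thm:avg} it remains to examine $B_t^2\ell/\ot$. If $r\ge1/2$, then $B_t$ is bounded. If $r<1/2$, then \eqref{eq:B} gives
\[
B_t^2\ell/\ot\le M^2\ell/\ot+R^2\la_t^{2r}\g_t\ell,
\]
and $\g_t\ell\lesssim1$. The almost-sure statement follows with $\de=t^{-2}$. \qed

\subsection{Design Error of the Last Iterate}
When $B_t$ is unbounded, Theorem \ref{thm:design}(C) is too weak in $\LL$. The next result essentially replaces $B_t\sqrt{\g_t}$ by $B_t\g_t$, the size of a single large update.

\begin{thm}\label{thm:last}
If $\ell\lesssim\ot^{\,\tet/2}$, then with confidence $\ell$,
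\[
\|u_t-\E u_t\|_\rho\lesssim\Delta:=B_t\sqrt{\ell/\ot}+\g_tB_t\Big(1+\frac\ell{\log\ot}\Big)+\ot^{-\tet/8}b_t .
\]
\end{thm}
\begin{proof}
For bounded $t$ this follows from Theorem \ref{thm:design}(C), so let $t$ be large. Put $s=\lfloor t/2\rfloor$ and, for $s\le k\le t$,
\[
v_k=\|u_k-\E u_k\|_\rho,\qquad\nu_k=\sqrt{\ot/(k-s+1)}\ge1 .
\]
We show that $v_k\le C_0\Delta\nu_k$ for all these $k$, where $C_0$ is a constant to be chosen. This suffices because $\nu_t\lesssim1$.

By Theorem \ref{thm:design} and \eqref{eq:smooth}, there is a constant $C_1$ such that, with confidence $\ell$,
\begin{equation}\label{eq:good}
\|u_k\|_K\le C_1B_t\quad\text{and}\quad\|\PPi_{s+1}^k(u_s-\E u_s)\|_\rho\le C_1B_t\sqrt{\ell/\ot}\ \nu_k\qquad(s\le k\le t).
\end{equation}
Let $E_j=\{\|u_{j-1}\|_K\le C_1B_t,\ v_{j-1}\le C_0\Delta\nu_{j-1}\}\in\F_{j-1}$, and set
\[
W_k=\sum_{j=s+1}^kc_{j,k}L^{1/2}\PPi_{j+1}^k\chi_j(d_j)\1_{E_j}.
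\]
The summands have $K$-norm $\lesssim\g_tB_t$. On $E_j$ we have $\E_{j-1}d_j^2\le(b_t+C_0\Delta\nu_{j-1})^2$. Moreover
\[
\sum_{j=s+1}^k\frac1{(k-j+1)(j-s)}\lesssim\frac{\log\ot}{k-s+1}.
\]
By \eqref{eq:smooth}, the predictable variation of $W_k$ is therefore at most
\[
\g_k\sum_{j=s+1}^k\frac{(b_t+C_0\Delta\nu_{j-1})^2}{k-j+1}\lesssim\g_t\log\ot\ (b_t+C_0\Delta\nu_k)^2 .
\]
Apply Lemma \ref{lem:bennett} with $\Lambda=\ot^{\,\tet/8}$ and with $\ell'=\ell+\log\ot$ in place of $\ell$, and take a union bound over $k$. Since $\Lambda\ell'\g_t\log\ot\lesssim\ot^{-\tet/4}$, with confidence $\ell$ we have, for all $k$,
\[
\|W_k\|_K\le C_2\Big[\g_tB_t\Big(1+\frac\ell{\log\ot}\Big)+\ot^{-\tet/8}(b_t+C_0\Delta\nu_k)\Big]\le C_2\big(1+C_0\ot^{-\tet/8}\big)\Delta\nu_k ,
\]
where $C_2$ does not depend on $C_0$.

Choose $C_0=2(C_1+C_2)$, and let $t$ be so large that $C_2\ot^{-\tet/8}\le1/2$. On the events above we argue by induction on $k$. The case $k=s$ is contained in \eqref{eq:good}. If the claim holds before time $k$, then $E_{s+1},\dots,E_k$ occur, and Lemma \ref{lem:mart} gives $v_k\le C_1\Delta\nu_k+\|W_k\|_K\le C_0\Delta\nu_k$.
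\end{proof}

\subsection{Proof of Theorem D}
For $\tet=2r/(2r+1)$, both $\la_t^r$ and $\sqrt{\g_t}$ are of order $\ot^{-r/(2r+1)}$. Part (A) follows from Theorems \ref{thm:bias}, \ref{thm:noise}(B) and \ref{thm:design}(C), because $B_t$ is bounded and $\|\cdot\|_\rho\le\|\cdot\|_K$.

Next, $B_t^2/\ot=\g_t\la_tB_t^2\lesssim M^2\g_t$. So for every $\tet$ and every $\ell\lesssim\ot^{\,\tet/2}$, Theorems \ref{thm:noise}(B) and \ref{thm:last} give, with confidence $\ell$,
\begin{equation}\label{eq:lastall}
\|f_t-f_\rho\|_\rho\lesssim b_t+M\sqrt{\g_t\ell}+\g_tB_t\Big(1+\frac\ell{\log\ot}\Big).
\end{equation}
Part (B) follows from \eqref{eq:B}, since $b_t\lesssim R\la_t^r$ and $\g_t\la_t^{r-1/2}$ is of order $\ot^{-(6r-1)/(4r+2)}$. \qed

\begin{rem}\label{rem:mean}
No threshold appears in expectation. Let $U_t=\E\|u_t-f_\rho\|_\rho^2$. Lemma \ref{lem:mart} and \eqref{eq:smooth} give
\[
U_t\le b_t^2+\g_t\sum_{j\le t}\Big(\frac{\oj}{\ot}\Big)^{2-2\tet}\frac{U_{j-1}}{t-j+1}.
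\]
Suppose that $b_t^2=O(t^{-\nu})$ with $0\le\nu\le2-2\tet$. As $\g_t\log\ot\to0$, induction yields $U_t=O(t^{-\nu})$, and then $U_t\le b_t^2+o(t^{-\nu})$. Also $\E\|h_t\|_\rho^2\lesssim M^2\g_t$. Hence $\E\|f_t-f_\rho\|_\rho^2\to0$ for every $\tet\in(0,1)$, and this expectation is $O(t^{-2r/(2r+1)})$ throughout the range of Theorem E.
\end{rem}

\section{Lower Bounds}\label{sec:low}

We first show that the term $\g_tB_t$ in \eqref{eq:lastall} cannot be removed.

\begin{thm}\label{thm:lower}
Let $\tet\in(0,1)$ and $0\le r<1/2$, and let $\eta_t\to0$ be positive. There is a pair $(K,\rho)$ of regularity $r$, with $\kappa=1$ and $y=f_\rho(x)\in\{0,1\}$, such that almost surely
\[
\limsup_{t\to\infty}\frac{\|f_t-f_\rho\|_\rho}{\eta_t\,\g_t\,\la_t^{r-1/2}}=\infty .
\]
\end{thm}
\begin{proof}
\emph{Construction.} For even integers $T_1<T_2<\cdots$, put
\[
\Lambda_n=\la_{T_n},\qquad q_n=16^{-n}\Lambda_n^{2r},\qquad s_n=\sqrt{\Lambda_n/q_n}.
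\]
Choose $T_n$ so large that $\Lambda_n\le1$, $s_n\le1$, $q_nT_n\ge16n$, and $\eta_t\le64^{-n}$ for all $t\ge T_n$.

Let $\X$ consist of distinct points $o$, $p_n$, $p_n^*$ ($n\ge1$), identified with the positive integers. Given orthonormal vectors $e_0,e_n,e_n^*$, let $K(x,x')=\<\Phi(x),\Phi(x')\>$, where
\[
\Phi(o)=e_0,\qquad\Phi(p_n)=s_ne_n,\qquad\Phi(p_n^*)=\tfrac12(e_0+e_n+e_n^*).
\]
The map $w\mapsto\<w,\Phi(\cdot)\>$ identifies the closed span of these vectors with $\HK$. Give mass $q_n$ to $p_n$, mass $2^{-n-2}/T_n$ to $p_n^*$, and the remaining mass, which exceeds $1/2$, to $o$. Let $y=f_\rho(x)$ with $f_\rho=\sum_n\1_{\{p_n\}}$.

The function $\1_{\{p_n\}}$ corresponds to $(e_n-e_n^*)/s_n$. H\"older's inequality in the eigenbasis gives
\[
\|L^{-r}\1_{\{p_n\}}\|_\rho\le\|\1_{\{p_n\}}\|_\rho^{1-2r}\,\|\1_{\{p_n\}}\|_K^{2r}=2^r\sqrt{q_n}\,\Lambda_n^{-r}=2^r4^{-n}.
\]
These bounds are summable, so $f_\rho$ has regularity $r$.

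\emph{Typical samples.} Let $\tau_n$ be the first time at which $p_n^*$ is drawn. Let $N_n$ count the visits to $p_n$ during $(T_n/2,T_n]$. Then
\[
\Prob(\tau_n\le T_n)\le2^{-n-2},\qquad\Prob(\tau_n>4^nT_n)\le e^{-2^{n-2}},\qquad\Prob(N_n<q_nT_n/4)\le e^{-n},
\]
the last by Chernoff's bound. Almost surely none of these events occurs for large $n$. Fix such an $n$, and drop it from the subscripts of $T,\Lambda,q,s,\tau,N$.

\emph{Growth of one coordinate.} Put $z_t=f_t(p_n)$. For $t<\tau$, \eqref{eq:rec} gives
\[
\ot z_t=(\ot-1)z_{t-1}+\la_t^{-1}s^2\1_{\{x_t=p_n\}}(1-z_{t-1}).
\]
Since $\al_ts^2\le1$, before time $\tau$ we have $z_t\in[0,1]$, and $\ot z_t$ is nondecreasing. If $z_j\ge1/2$ for some $j\in[T/2,T]$, then $\bar Tz_T\ge T/4$. Otherwise, as $\la_j\le2\Lambda$ on that interval, $\bar Tz_T\ge Ns^2/(4\Lambda)\ge T/16$. In both cases $z_{\tau-1}\gtrsim4^{-n}$. The coordinate of $f_{\tau-1}$ along $e_n$ is therefore
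\[
w=z_{\tau-1}/s\gtrsim16^{-n}\Lambda^{r-1/2},
\]
while its coordinate along $e_n^*$ is still zero.

\emph{The shock.} At time $\tau$ the residual is $f_{\tau-1}(p_n^*)=(f_{\tau-1}(o)+w)/2$, and $K(p_n^*,o)=1/2$. Hence
\[
f_\tau(o)=\big(1-1/\bar\tau-\g_\tau/4\big)f_{\tau-1}(o)-\g_\tau w/4 .
\]
So $|f_k(o)|\ge\g_\tau w/8$ for some $k\in\{\tau-1,\tau\}$. Since $T\le k\le4^nT$, we have $\la_k^{r-1/2}\le2^n\Lambda^{r-1/2}$ and $\eta_k\le64^{-n}$. It follows that
\[
\|f_k-f_\rho\|_\rho\ge|f_k(o)|/\sqrt2\gtrsim32^{-n}\g_k\la_k^{r-1/2}\ge2^n\eta_k\g_k\la_k^{r-1/2}.\qedhere
\]
\end{proof}

The second example concerns the range of $\de$ in Theorem C.

\begin{prop}\label{prop:range}
There are constants $c,C>0$ with the following property. For all large $t$ and all integers $1\le\ell\le t/8$, there is a pair $(K,\rho)$, with $\kappa=M=1$, $f_\rho=0$ and $L$ of rank one, such that
\[
\Prob\big(\|\bar f_t\|_\rho^2\ge c\,\g_t\ell^2/t\big)\ge e^{-C\ell}.
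\]
\end{prop}
\begin{proof}
Let $\X=\{0,1\}$ and $K(x,x')=\Phi(x)\Phi(x')$, with $\Phi(0)=\sqrt{\la_t}$ and $\Phi(1)=1$. Let $\rho_\X(1)=\ell/t$, and let $y$ be an independent symmetric sign. With probability at least $4^{-\ell}$ we have $x_1=\dots=x_t=0$. On this event \eqref{eq:ht} gives $\bar f_t(1)=\sum_ja_jy_j$ with deterministic $a_j$, and $a_j\gtrsim\g_t\sqrt{\la_t}$ for $t/4<j\le t/2$.

Divide these indices into $\ell$ groups, each of size $\gtrsim t/\ell$. By symmetry and the Paley--Zygmund inequality, each group contributes $\gtrsim\g_t\sqrt{\la_tt/\ell}$ with probability bounded below. The remaining indices make a nonnegative contribution with probability at least $1/2$. By independence, $\bar f_t(1)\gtrsim\sqrt{\g_t\ell}$ with probability at least $e^{-C\ell}$. Finally $\|\bar f_t\|_\rho^2\ge\bar f_t(1)^2\ell/t$.
\end{proof}

These pairs satisfy every regularity and capacity condition with $R=Q=1$. If $r\ge1/2$, $\tet=1-1/(2r+\beta)$ and $\g_t\ell\to\infty$, then $\g_t\ell^2/t$ is of larger order than $t^{-2r/(2r+\beta)}+\ell/t$.

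\section{Almost-sure Convergence}\label{sec:as}

\subsection{Proofs of Theorem A and Theorem E(B)}
Take $\ell=2\log\ot$ in \eqref{eq:lastall}. By the Borel--Cantelli lemma, almost surely
\[
\|f_t-f_\rho\|_\rho=O\big(b_t+\sqrt{\g_t\log t}+\g_tB_t\big).
\]
By \eqref{eq:B} with $r=0$, $\g_tB_t=o(t^{(1-3\tet)/2})$. This proves convergence for $\tet\ge1/3$. For $\tet<1/3$, apply Theorem \ref{thm:lower} with $r=0$ and $\eta_t=t^{-(1-3\tet)/2}$.

In Theorem E(B), $\g_tB_t=o(t^{-(6r-1)/(4r+2)})$ by \eqref{eq:B}. The other two terms are $O(t^{-r/(2r+1)}\sqrt{\log t})$, which is of smaller order because $r<1/4$. The converse is Theorem \ref{thm:lower}. \qed

\subsection{Proof of Theorem E(A)}
Here $1/3\le\tet\le2/3$. Put $A_t=\g_t\log t$. We must show that almost surely
\[
\limsup_t\|f_t-f_\rho\|_\rho^2/A_t=2(1-\tet)\|S\| .
\]

\emph{Step 1: reduction to independent summands.} We have $b_t=O(\sqrt{\g_t})$ and $\la_tB_t^2\to0$. Since $r\ge1/4$, \eqref{eq:B} also gives $\g_tB_t^2=O(1)$. By Theorem \ref{thm:last} with $\ell=2\log\ot$, the bias and the design error are almost surely $o(\sqrt{A_t})$. Let
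\[
Z_t=\sum_{j=1}^tc_{j,t}\,\eps_j\,\PPi_{j+1}^tK_{x_j}.
\]
By Lemma \ref{lem:mart}, $Z_t-h_t=\sum_jc_{j,t}\PPi_{j+1}^t\chi_j(h_{j-1}(x_j))$. For martingale differences in a Hilbert space and $p\ge2$, the inequalities of Burkholder \cite{Bur} and Minkowski give
\[
\Big(\E\Big\|\sum_jX_j\Big\|^p\Big)^{2/p}\le(p-1)^2\sum_j\big(\E\|X_j\|^p\big)^{2/p}.
\]
We use this with Theorem \ref{thm:noise}(A), \eqref{eq:smooth} and $c_{j,t}^2\g_j=\g_t^3(\oj/\ot)^{2-3\tet}\le\g_t^3$. It follows that
\[
\big(\E\|Z_t-h_t\|_\rho^8\big)^{1/4}\lesssim M^2\g_t^2\log\ot .
\]
Hence $\Prob(\|Z_t-h_t\|_\rho^2>\g_t)=O(A_t^4)$, which is summable. So we may replace $f_t-f_\rho$ by $Z_t$.

\emph{Step 2: reduction to finite dimension.} Let $P_n$ be the projection onto the span of $\phi_1,\dots,\phi_n$. Apply Lemma \ref{lem:weak} to $L^{1/2}(I-P_n)Z_t$. The summands have norm at most $2M\g_t$. By \eqref{eq:elem}, one can take for $V$ the operator with eigenvalues
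\[
4M^2\mu_i^2\sum_{j\le t}c_{j,t}^2\prod_{l=j+1}^t(1-\al_l\mu_i)^2\le4M^2\g_t\mu_i\qquad(i>n).
\]
With $\ell=2\log t$ we obtain $\limsup_t\|(I-P_n)Z_t\|_\rho^2/A_t\lesssim M^2\mu_{n+1}$ almost surely. Put $S_n=P_nSP_n$. Since $\|S_n\|\to\|S\|$, it remains to prove, for fixed $n$, that
\begin{equation}\label{eq:lil}
\limsup_t\|P_nZ_t\|_\rho^2/A_t=2(1-\tet)\|S_n\|\qquad\text{almost surely.}
\end{equation}

For any $\tet'\in(\tet,1)$, the terms of $P_nZ_t$ with $t-j\gtrsim t^{\tet'}$ have total norm smaller than every power of $t$. For $t-j=O(t^{\tet'})$ we have $c_{j,t}\sim\al_j\sim\g_t$ uniformly. Summing a geometric series, we get
\[
\sum_{j\le t}c_{j,t}^2\prod_{l=j+1}^t(1-\al_l\mu_i)(1-\al_l\mu_k)\sim\frac{\g_t}{\mu_i+\mu_k}.
\]
As $\<K_x,\phi_i\>_\rho=\mu_i\phi_i(x)$, the covariance of $P_nZ_t/\sqrt{\g_t}$ in $\LL$ converges to $S_n$. Incidentally this shows that $S$ is positive; its trace is $\E[\eps^2K(x,x)]/2$.

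\emph{Step 3: the upper bound in \eqref{eq:lil}.} Let $0<\tet'<\tet$ and $T_k=\lfloor k^{1/(1-\tet')}\rfloor$, so that $T_{k+1}-T_k\asymp T_k^{\tet'}$. Let $v>\|S_n\|$, and let $w$ be a unit vector in the range of $P_n$. The summands of $Z_t$ are $O(\g_t)$, so the scalar Bernstein inequality gives, for some $\eta>0$ and all large $t$,
\[
\Prob\big(\<Z_t,w\>_\rho>\sqrt{2(1-\tet')vA_t}\big)\le t^{-(1-\tet')(1+\eta)}.
\]
This is summable along $(T_k)$. Using finite nets of the unit sphere, we deduce that almost surely
\[
\limsup_k\|P_nZ_{T_k}\|_\rho^2/A_{T_k}\le2(1-\tet')\|S_n\| .
\]
For $T_k<t<T_{k+1}$, the vector $P_nZ_t$ is the image of $P_nZ_{T_k}$ under a contraction of $\LL$, plus $O(t^{\tet'})$ independent centred terms of norm $O(\g_t)$. By Lemma \ref{lem:bennett}, the sum of these terms is almost surely $O(\g_tt^{\tet'/2}\log t)=o(\sqrt{\g_t})$. Since $A_t\sim A_{T_k}$, the bound extends to all $t$. Now let $\tet'\uparrow\tet$.

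\emph{Step 4: the lower bound in \eqref{eq:lil}.} We use Kolmogorov's lower exponential inequality \cite[Theorem 5.2.2]{Stout}. It states that for each $\eta>0$ there are $z_0,\epsilon_0>0$ such that a sum $Y$ of independent centred variables bounded by $U$, with variance $\sigma^2$, satisfies $\Prob(Y>z\sigma)\ge e^{-(1+\eta)z^2/2}$ whenever $z_0\le z\le\epsilon_0\sigma/U$.

We may assume that $S_n\ne0$. Let $w$ be a unit top eigenvector of $S_n$, and let $0<v<\|S_n\|$. Define $T_k$ as before, now with $\tet<\tet'<1$. Let $Y_k$ be the part of $\<Z_{T_k},w\>_\rho$ coming from the indices $T_{k-1}<j\le T_k$. By Step 2, the rest is negligible and $\operatorname{Var}Y_k\sim\g_{T_k}\|S_n\|$. Kolmogorov's inequality gives, for large $k$,
\[
\Prob\big(Y_k>\sqrt{2(1-\tet')vA_{T_k}}\big)\ge T_k^{-(1-\tet')}\ge1/k .
\]
The $Y_k$ are independent, so almost surely infinitely many of these events occur. Letting $v\uparrow\|S_n\|$ and $\tet'\downarrow\tet$ completes the proof. \qed

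\appendix
\section{Probabilistic Inequalities}

The first lemma is standard, and the second is a form of the inequality in \cite{HKZ}.

\begin{lem}\label{lem:pos}
Let $X_j\in[0,U]$ be adapted. With probability at least $1-2e^{-\ell}$, for all $n$,
\[
\sum_{j\le n}X_j\le2\sum_{j\le n}\E_{j-1}X_j+U\ell\qquad\text{and}\qquad\sum_{j\le n}\E_{j-1}X_j\le2\sum_{j\le n}X_j+2U\ell .
\]
\end{lem}
\begin{proof}
Take $U=1$. On $[0,1]$ we have $e^z\le1+2z$ and $e^{-z}\le1-z/2$. Hence $\exp\sum_{j\le n}(X_j-2\E_{j-1}X_j)$ and $\exp\sum_{j\le n}(\frac12\E_{j-1}X_j-X_j)$ are positive supermartingales. Apply the maximal inequality.
\end{proof}

\begin{lem}\label{lem:subg}
Let $Z$ be a random vector in a Euclidean space with $\E e^{\<w,Z\>}\le e^{\<Vw,w\>/2}$ for all $w$. Then $\|Z\|^2\le2\tr V+4\|V\|\ell$ with probability at least $1-e^{-\ell}$.
\end{lem}
\begin{proof}
Integrate the hypothesis over $w\sim N(0,sI)$, with $s=1/(2\|V\|)$. This gives $\E e^{s\|Z\|^2/2}\le\det(I-sV)^{-1/2}\le e^{s\tr V}$. Apply Markov's inequality.
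\end{proof}

In the last two lemmas, $(X_j)$ is a finite martingale difference sequence in a separable Hilbert space, $\|X_j\|\le U$, and $W=\sum_jX_j$.

\begin{lem}[Pinelis--Bennett]\label{lem:bennett}
For $\sigma>0$ and $\Lambda>1$,
\[
\Prob\Big(\|W\|>\frac{2U\ell}{\log\Lambda}+\sigma\sqrt{2\Lambda\ell}\ \text{ and }\ \sum_j\E_{j-1}\|X_j\|^2\le\sigma^2\Big)\le2e^{-\ell}.
\]
\end{lem}
\begin{proof}
By stopping, we may assume that the variance bound holds almost surely. Theorem 3.4 of \cite{Pin} then states that
\[
\Prob(\|W\|\ge z)\le2\inf_{\eta>0}\exp\big(-\eta z+\sigma^2U^{-2}(e^{\eta U}-1-\eta U)\big).
\]
If $\eta U\le\log\Lambda$, the exponent is at most $-\eta z+\Lambda\eta^2\sigma^2/2$. Take $\eta=\min\big(U^{-1}\log\Lambda,\ \sigma^{-1}\sqrt{2\ell/\Lambda}\big)$ and $z=2\ell/\eta$.
\end{proof}

The final inequality separates the trace of the variance from its norm. Bounds of this kind are proved by Janz \cite{Janz}. We include a short proof by the Gaussian perturbation method used in \cite{CG}.

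\begin{lem}\label{lem:weak}
Suppose that $\E_{j-1}[X_j\otimes X_j]\preceq V_j$ with $V_j$ deterministic, and let $V=\sum_jV_j$. For $\ell\ge1$, with probability at least $1-e^{-\ell}$,
\[
\|W\|\le3\sqrt{\tr V}+2\sqrt{\|V\|\ell}+2U\ell .
\]
\end{lem}
\begin{proof}
By projecting and passing to a monotone limit, we may assume that the dimension is finite. Put
\[
\Psi(v)=\sum_j\E_{j-1}\big[e^{\<v,X_j\>}-1-\<v,X_j\>\big],
\]
so that $\E e^{\<v,W\>-\Psi(v)}\le1$. Let $\nu_w=N(w,sI)$, where $0<s\le U^{-2}$. With probability at least $1-e^{-\ell}$ we have $\int e^{\<v,W\>-\Psi(v)}d\nu_0(v)\le e^\ell$. On this event, a change of measure and Jensen's inequality give, for all $w$,
\[
\<w,W\>\le\int\Psi\,d\nu_w+\frac{\|w\|^2}{2s}+\ell .
\]
If $\|w\|\le1/U$ and $\|X\|\le U$, then
\[
\int\big(e^{\<v,X\>}-1-\<v,X\>\big)d\nu_w(v)=e^{\<w,X\>+s\|X\|^2/2}-1-\<w,X\>\le\<w,X\>^2+2s\|X\|^2 .
\]
Thus $\int\Psi\,d\nu_w\le\|V\|\|w\|^2+2s\tr V$. Taking $w$ in the direction of $W$, with norm $\eta\le1/U$, we get
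\[
\|W\|\le\eta\|V\|+\frac{2s\tr V}\eta+\frac\eta{2s}+\frac\ell\eta .
\]
Choose $\eta=\min\big(U^{-1},\sqrt{\ell/\|V\|}\big)$ and $s=\min\big(U^{-2},\eta/\sqrt{\tr V}\big)$.
\end{proof}

\end{document}
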